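\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Spec}{Spec}

\title{Group rings and a counterexample to So's conjecture on integral circulant graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
So's conjecture asserts that two integral circulant graphs with the same spectrum have the same connection set. It has been confirmed for several special families of orders. We show that it is false. By building subsets of a cyclic group slice by slice in the group ring, we construct two connected integral circulant graphs of squarefree order that are cospectral but not isomorphic. The same decomposition proves the conjecture for every order $p^{a}q^{b}$. The orders for which the conjecture holds and the orders for which it fails both have positive lower density.
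\end{abstract}

\section{Introduction}
Let $G$ be a cyclic group of order $n$, written multiplicatively, and let $S\subseteq G\setminus\{1\}$ be closed under inversion. The circulant graph $\Cay(G,S)$ has vertex set $G$, and $g,h$ are adjacent when $gh^{-1}\in S$. A graph is called integral if all eigenvalues of its adjacency matrix are integers. Two graphs are called cospectral if they have the same eigenvalues with the same multiplicities.

For $d\mid n$, let $O_d$ be the set of elements of order $d$ in $G$. The graph $\Cay(G,S)$ is integral exactly when $S$ is a union of sets $O_d$ \cite{BM82,So06}. Thus there are $2^{\tau(n)-1}$ integral connection sets, where $\tau(n)$ is the number of divisors of $n$. The resulting graphs are also known as gcd-graphs.

In 2006, So \cite{So06} conjectured that the spectrum tells all of them apart.
\begin{conjecture}\label{conj}
Let $G$ be a cyclic group of order $n$. If $\Cay(G,S)$ and $\Cay(G,T)$ are integral and cospectral, then $S=T$.
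\end{conjecture}
Integrality matters here, since general circulant graphs can be cospectral without being isomorphic \cite{GHM77}. Two weaker statements are known. First, distinct integral connection sets give non-isomorphic graphs \cite{KK12,MKP01}. Second, $S$ is determined by the list of eigenvalues when each eigenvalue is labelled by its character \cite{SS15,SP21}. The difficulty in Conjecture~\ref{conj} is that the labels are forgotten.

The conjecture itself has been studied according to the factorization of $n$. Below, $p,q,r$ denote distinct primes. So \cite{So06} treated $n=p^{k}$ and $n=pq$. M\"onius and So \cite{MS23} treated $n=pq^{k}$ and $n=p^{2}q$ with $p<q$, and $n=pqr$. Y.~X.~Zhang \cite{YZ23} treated $n=p^{2}q^{2}$ and certain orders $2p^{a}q^{b}$. He also showed that, for each fixed pattern of exponents, the conjecture holds for most choices of the primes. An analogue for gcd-graphs over $\mathbb{F}_q[x]$ is false \cite{MNT24}, but we know of no earlier counterexample in a cyclic group.

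Our main result disproves the conjecture.
\begin{theorem}\label{mainthm}
Let
\[n_0=2\cdot3\cdot5\cdot7\cdot11\cdot13\cdot17\cdot19\cdot23\cdot41\cdot61=557955267870.\]
There are two connected bipartite integral circulant graphs of order $n_0$ that are cospectral but not isomorphic. Moreover, if $n_0^{k}\mid n$, then there are $2^{k}$ pairwise non-isomorphic integral circulant graphs of order $n$ with a common spectrum.
\end{theorem}

We also prove the conjecture in new cases. Call a positive integer $m$ \emph{separated} if distinct sets of divisors $d>1$ of $m$ always give distinct sums $\sum\varphi(d)$, where $\varphi$ is Euler's function.
\begin{theorem}\label{posthm}
Let $n=p^{a}m$, where $p$ is an odd prime, $a\ge0$, $p\nmid m$, and $m$ is separated. Then Conjecture~\ref{conj} holds for $n$. In particular, it holds whenever $n$ has at most two distinct prime divisors.
\end{theorem}

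\begin{corollary}\label{density}
The set of $n$ for which Conjecture~\ref{conj} holds has positive lower density, and so does the set of $n$ for which it fails.
\end{corollary}

The method comes from T.~Zhang's proof of Fuglede's conjecture in $\Z_{p^{n}qr}$ \cite{TZ24}. There a subset of a cyclic group is expanded in the group ring as a sum of slices, which lie in one factor and are indexed by the other factors. Information about character sums then becomes a system of linear conditions on the slices. For Theorem~\ref{posthm} we use this idea in the same direction, and recover the slices from the spectrum one at a time. For Theorem~\ref{mainthm} we reverse it. We first solve the linear conditions for the \emph{sizes} of the slices, and then realize these sizes by actual sets. The counterexample is explicit and can be checked by hand. We do not claim that $n_0$ is the least order of a counterexample, and we leave open whether there is one of odd order.

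Section~\ref{section2} collects basic facts on group rings and circulant graphs. Section~\ref{section3} develops the slice lemmas. Theorem~\ref{mainthm} is proved in Section~\ref{section4}, and Theorem~\ref{posthm} and Corollary~\ref{density} in Section~\ref{section5}.

\section{Preliminaries}\label{section2}
Let $G$ be a cyclic group of order $n$, with character group $\widehat{G}$. We write an element of the group ring $\Z[G]$ as $A=\sum_{g\in G}A_g\,g$, and identify a subset of $G$ with the sum of its elements. For $\chi\in\widehat{G}$, put $\chi(A)=\sum_{g}A_g\chi(g)$. The coefficients are recovered by the inversion formula
\begin{equation}\label{inversion}
nA_g=\sum_{\chi\in\widehat{G}}\chi(A)\chi(g)^{-1}.
\end{equation}
For $d\mid n$, let $H_d=\sum_{c\mid d}O_c$ be the subgroup of order $d$. Then $\chi(H_d)=d$ if $\chi$ is trivial on $H_d$, and $\chi(H_d)=0$ otherwise. If $c$ and $d$ are coprime divisors of $n$, then $O_{cd}=O_cO_d$.

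\begin{definition}
An element $A\in\Z[G]$, or a subset of $G$, is called rational if $A_g$ depends only on the order of $g$. Equivalently, $A$ is fixed by all automorphisms of $G$.
\end{definition}

\begin{lemma}\label{lemchar}
\begin{enumerate}
\item[(1)] If $A$ is rational, then $\chi(A)$ is an integer that depends only on the order of $\chi$.
\item[(2)] Let $n$ be squarefree, let $p\mid n$ be a prime, and let $\chi$ have order $e$. Then $\chi(O_p)=-1$ if $p\mid e$, and $\chi(O_p)=p-1$ if $p\nmid e$.
\end{enumerate}
\end{lemma}
\begin{proof}
By M\"obius inversion, a rational element is an integer combination of the subgroups $H_d$. A character of order $e$ is trivial on $H_d$ if and only if $d\mid n/e$. This gives (1), and (2) follows from $O_p=H_p-1$.
\end{proof}

The characters of $G$ are eigenvectors of $\Cay(G,S)$, so the spectrum of this graph is the multiset
\[\Spec(S)=\{\chi(S):\ \chi\in\widehat{G}\}.\]
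Its largest element is $|S|$. We use the following known results.

\begin{lemma}\label{lemso}\cite{BM82,So06}
The graph $\Cay(G,S)$ is integral if and only if $S$ is rational.
\end{lemma}

\begin{lemma}\label{lemiso}\cite{KK12,MKP01}
If $S,T\subseteq G\setminus\{1\}$ are rational and $\Cay(G,S)\cong\Cay(G,T)$, then $S=T$.
\end{lemma}
For squarefree $n$, Lemma~\ref{lemiso} already follows from Muzychuk's theorem \cite{M95} that the connection sets of isomorphic circulant graphs of order $n$ differ by an automorphism of $G$.

\begin{lemma}\label{lemht}\cite[Theorem 01]{HT88}
Let $f$ be a multiplicative function with $0\le f(p^{\nu})\le2$ for all prime powers $p^{\nu}$. Then, for $x\ge2$ and with an absolute implied constant,
\[\sum_{n\le x}f(n)\ll\frac{x}{\log x}\prod_{p\le x}\Big(1+\sum_{\nu\ge1}\frac{f(p^{\nu})}{p^{\nu}}\Big).\]
\end{lemma}

The next lemma is the standard description of a lexicographic product.
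\begin{lemma}\label{lemlex}
Let $n=n_1n_2$, let $H=H_{n_2}$, and let $\pi:G\to G/H$ be the quotient map. Let $S_1\subseteq G/H$ and $S_2\subseteq H$ be rational subsets not containing the identity. Then $S=\pi^{-1}(S_1)\cup S_2$ is a rational subset of $G\setminus\{1\}$ that determines $S_1$ and $S_2$. Its spectrum depends only on the spectra of $\Cay(G/H,S_1)$ and $\Cay(H,S_2)$.
\end{lemma}
\begin{proof}
The set $S$ is fixed by all automorphisms of $G$, and $S_2=S\cap H$, $S_1=\pi(S\setminus H)$. If $\chi$ is trivial on $H$, then $\chi(S)=n_2\chi(S_1)+|S_2|$. Otherwise $\chi(S)=\chi(S_2)$, and each nontrivial character of $H$ has exactly $n_1$ extensions to $G$. Since $|S_2|$ is the largest eigenvalue of $\Cay(H,S_2)$, the last assertion follows.
\end{proof}

\section{Technical tools}\label{section3}
Suppose that $G=P\times K$ with $\gcd(|P|,|K|)=1$. Every $A\in\Z[G]$ can be written uniquely as $A=\sum_{g\in P}R_g\,g$ with $R_g\in\Z[K]$, and we call the $R_g$ the slices of $A$. The element $A$ is rational if and only if every slice is rational and $R_g$ depends only on the order of $g$. The characters of $G$ are the products $\chi\psi$ with $\chi\in\widehat{P}$ and $\psi\in\widehat{K}$, and
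\[\chi\psi(A)=\sum_{g\in P}\psi(R_g)\chi(g).\]
We first record what this gives when $P$ is a Sylow subgroup.

\begin{lemma}\label{lemsylow}
Let $|P|=p^{a}$, and let $S$ be a rational subset of $P\times K$. There are rational elements $S_0,\dots,S_a\in\Z[K]$, with coefficients in $\{0,\pm1\}$, such that $S=\sum_{i=0}^{a}H_{p^{i}}S_i$. If $\chi\in\widehat{P}$ has kernel $H_{p^{k}}$ and $\psi\in\widehat{K}$, then
\[\chi\psi(S)=\sum_{i=0}^{k}p^{i}\psi(S_i).\]
\end{lemma}
\begin{proof}
Write $S=\sum_{i=0}^{a}O_{p^{i}}R_i$ with rational subsets $R_i\subseteq K$. Put $R_{a+1}=0$ and $S_i=R_i-R_{i+1}$. Summation by parts gives the first formula, and applying $\chi\psi$ gives the second.
\end{proof}

We now turn to the construction. For a cyclic group $K$ and a rational element $A\in\Z[K]$, write
\[\Spec^{+}(A)=\{|\chi(A)|:\ \chi\in\widehat{K}\},\]
again as a multiset. We use the same notation for real linear combinations of rational elements.

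\begin{definition}\label{defswitch}
Let $X$ be a cyclic group of odd order. A pair $(A,V)$ of rational elements of $\Z[X]$ is called a switching pair if
\begin{enumerate}
\item[(a)] $A\ne0$, and the coefficients of $A$ lie in $\{0,\pm1\}$;
\item[(b)] $V_x\equiv A_x\pmod 2$ for all $x\in X$;
\item[(c)] $\Spec^{+}(\lambda V+\mu A)=\Spec^{+}(\lambda V-\mu A)$ for all real $\lambda,\mu$.
\end{enumerate}
\end{definition}

A switching pair gives two elements $(V\pm A)/2$ with integer coefficients and the same $\Spec^{+}$, but these elements need not be sets. The following lemma produces sets. It uses two further factors: one makes the trivial character harmless, and the other supplies slices of any required size.

\begin{lemma}\label{lemlift}
Let $X,Y,Z$ be cyclic groups of pairwise coprime odd orders. Suppose that
\begin{enumerate}
\item[(1)] $(A,V)$ is a switching pair in $\Z[X]$;
\item[(2)] $U\in\Z[Y]$ is a nonzero rational element with coefficients in $\{0,\pm1\}$ and $\sum_{y}U_y=0$;
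\item[(3)] $|Z|>\max_x|V_x|$, and for each integer $s\in[0,|Z|]$ there is a rational subset $B_s\subseteq Z$ with $|B_s|=s$.
\end{enumerate}
For $x\in X$ and $y\in Y$, define
\begin{align}
W_{xy}&=V_x(1-|U_y|)+1-|A_x|,\label{eqW}\\
s_{\pm}(x,y)&=\tfrac12\big(|Z|+W_{xy}\pm|Z|A_xU_y\big).\label{eqs}
\end{align}
Then the $s_{\pm}(x,y)$ are integers in $[0,|Z|]$, and
\begin{equation}\label{eqF}
F_{\pm}=\sum_{x\in X}\sum_{y\in Y}B_{s_{\pm}(x,y)}\,xy
\end{equation}
are distinct rational subsets of $X\times Y\times Z$ with $\Spec^{+}(F_+)=\Spec^{+}(F_-)$.
\end{lemma}
\begin{proof}
If $A_xU_y\ne0$, then $W_{xy}=0$, so one of $s_{\pm}(x,y)$ equals $|Z|$ and the other equals $0$.

Now let $A_xU_y=0$. If $A_x\ne0$, then $U_y=0$, and $W_{xy}=V_x$ is odd. If $A_x=0$, then $V_x$ is even, and $W_{xy}$ is again odd. In both cases $|W_{xy}|\le|V_x|+1\le|Z|$. Since $|Z|$ is odd, $s_+(x,y)=s_-(x,y)$ is an integer in $[0,|Z|]$.

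Thus $F_{\pm}$ are well-defined subsets. They are rational, because $s_{\pm}(x,y)$ depends only on the orders of $x$ and $y$. Since $B_0=\emptyset$ and $B_{|Z|}=Z$, the two cases above also give
\begin{equation}\label{eqdiff}
F_+-F_-=AUZ\ne0.
\end{equation}

Let $\chi\in\widehat{X}$, $\psi\in\widehat{Y}$ and $\theta\in\widehat{Z}$. We distinguish two cases.

\textbf{Case 1: $\theta$ is nontrivial or $\psi$ is trivial.}

Then $\theta(Z)=0$ or $\psi(U)=0$. By~(\ref{eqdiff}), $\chi\psi\theta(F_+)=\chi\psi\theta(F_-)$.

\textbf{Case 2: $\theta$ is trivial and $\psi$ is nontrivial.}

Now only the sizes of the slices matter. Put $\widetilde{U}=\sum_y|U_y|\,y$. The terms of~(\ref{eqs}) that do not depend on $y$ contribute nothing, because $\psi(Y)=0$. Hence
\[\chi\psi\theta(F_{\pm})=\sum_{x,y}s_{\pm}(x,y)\chi(x)\psi(y)=\chi(\lambda V\pm\mu A),\]
where $\lambda=-\frac12\psi(\widetilde{U})$ and $\mu=\frac12|Z|\psi(U)$. These numbers are real by Lemma~\ref{lemchar}, and they do not depend on $\chi$. Fix $\psi$ and let $\chi$ run over $\widehat{X}$. By Definition~\ref{defswitch}(c), the absolute values obtained from $F_+$ and from $F_-$ form the same multiset.

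The two cases cover all characters, so $\Spec^{+}(F_+)=\Spec^{+}(F_-)$.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{section4}
Let $X,Y,Z$ be cyclic groups with
\[|X|=7\cdot11\cdot17\cdot61,\qquad|Y|=19\cdot23\cdot41,\qquad|Z|=3\cdot5\cdot13.\]
Let $t$ be an element of order $2$, and put $K=X\times Y\times Z$ and $G=\langle t\rangle\times K$. Then $G$ is cyclic of order $n_0$. We begin by verifying the hypotheses of Lemma~\ref{lemlift}.

\begin{lemma}\label{lemseed}
The following elements of $\Z[X]$ form a switching pair:
\begin{align*}
A&=H_{17}(O_{61}+O_{77})+(O_{17}-1)(O_{427}+O_{671}),\\
V&=H_{17}\big((61-H_{61})H_7H_{11}+(7-H_7)(11-H_{11})H_{61}\big).
\end{align*}
Moreover, $\max_x|V_x|=120$.
\end{lemma}
\begin{proof}
Both elements are rational. Note that $427=7\cdot61$ and $671=11\cdot61$. The coefficients of $A$ lie in $\{0,\pm1\}$, and the support of $A$ is
\[H_{17}(O_{61}+O_{77}+O_{427}+O_{671}).\]
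Substituting $H_p=1+O_p$ for $p=7,11,61$, we obtain
\[V=H_{17}\big(120+50\,O_7+54\,O_{11}+59\,O_{61}+61\,O_{77}-11\,O_{427}-7\,O_{671}\big).\]
So $V_x$ is odd exactly on the support of $A$, and $\max_x|V_x|=120$. This proves conditions (a) and (b) of Definition~\ref{defswitch}.

Let $\chi\in\widehat{X}$ have order $e$. For a prime $p$ dividing $|X|$, the pair $(\chi(H_p),\chi(p-H_p))$ equals $(0,p)$ if $p\mid e$, and $(p,0)$ otherwise. The definition of $V$ therefore gives
\[\chi(V)=\begin{cases}|X|&\text{if }e=61\text{ or }e=77,\\0&\text{otherwise.}\end{cases}\]
For these two orders, Lemma~\ref{lemchar} gives the following values.
\[\begin{array}{c|ccccc}
e&\chi(O_{17})&\chi(O_{61})&\chi(O_{77})&\chi(O_{427})&\chi(O_{671})\\\hline
61&16&-1&60&-6&-10\\
77&16&60&1&-60&-60
\end{array}\]
Consequently,
\[\chi(A)=\begin{cases}17\cdot59-15\cdot16=763&\text{if }e=61,\\17\cdot61-15\cdot120=-763&\text{if }e=77.\end{cases}\]
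There are $\varphi(61)=\varphi(77)=60$ characters of each of these orders. On these $120$ characters, both $\lambda V+\mu A$ and $\lambda V-\mu A$ take the value $\lambda|X|+763\mu$ sixty times and the value $\lambda|X|-763\mu$ sixty times. On every other character, both have absolute value $|\mu\chi(A)|$. This proves condition (c).
\end{proof}

In $\Z[Y]$, take
\[U=O_{19}+O_{23}-O_{41}.\]
Its coefficients sum to $18+22-40=0$, so hypothesis (2) of Lemma~\ref{lemlift} holds.

The next lemma says that $195$ is $\varphi$-practical in the sense of Thompson \cite{T12}.
\begin{lemma}\label{lemsizes}
For every integer $s\in[0,195]$, there is a rational subset $B_s\subseteq Z$ with $|B_s|=s$.
\end{lemma}
\begin{proof}
The sets $O_1,O_3,O_5,O_{15}$ have sizes $1,2,4,8$. So for each $j\in[0,15]$, exactly one union $C_j$ of these sets has size $j$. Put $i=\min\{15,\lfloor s/12\rfloor\}$ and $j=s-12i$. Then $i,j\in[0,15]$, and $B_s=C_j+O_{13}C_i$ is a rational subset of size $j+12i=s$.
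\end{proof}

Since $195>120$, hypothesis (3) holds as well. Let $F_+$ and $F_-$ be the subsets of $K$ defined by~(\ref{eqW}), (\ref{eqs}) and~(\ref{eqF}), and put
\[S_+=tF_+,\qquad S_-=tF_-.\]

\subsection{The order $n_0$}
By Lemma~\ref{lemlift}, $S_+$ and $S_-$ are distinct rational subsets of $G$. They lie in the coset $tK$. Hence they do not contain the identity, and the graphs $\Cay(G,S_{\pm})$ are bipartite. These graphs are integral by Lemma~\ref{lemso} and non-isomorphic by Lemma~\ref{lemiso}.

Each $\rho\in\widehat{K}$ has two extensions to $G$, sending $t$ to $1$ and to $-1$. On $S_+$ they take the values $\rho(F_+)$ and $-\rho(F_+)$, which are real. Thus $\Spec(S_+)$ is the multiset union of $\Spec^{+}(F_+)$ and its negative. The same holds for $S_-$ and $F_-$. By Lemma~\ref{lemlift},
\[\Spec(S_+)=\Spec(S_-).\]

It remains to check connectivity. Let $x$ generate $X$ and let $y$ generate $Y$. Then $A_x=V_x=U_y=0$, so $W_{xy}=1$ and $s_{\pm}(x,y)=98$. Therefore both $S_+$ and $S_-$ contain $txyB_{98}$. The four factors of $G$ have coprime orders, so the subgroup generated by $txyB_{98}$ contains $t$, $x$, $y$ and $B_{98}$. A proper subgroup of $Z$ has at most $65$ elements, so $B_{98}$ generates $Z$. Hence both graphs are connected.

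\subsection{Multiples of $n_0^{k}$}
We show by induction on $k$ that if $n_0^{k}\mid n$, then the cyclic group of order $n$ has $2^{k}$ distinct rational subsets that avoid the identity and have a common spectrum. For $k=0$, take the empty set.

For $k\ge1$, apply Lemma~\ref{lemlex} with $n_1=n_0$ and $n_2=n/n_0$. Let $S_1$ be $S_+$ or $S_-$, and let $S_2$ be any of the $2^{k-1}$ sets given by the induction hypothesis. This yields $2^{k}$ distinct rational sets with a common spectrum. By Lemmas~\ref{lemso} and~\ref{lemiso}, their graphs are integral and pairwise non-isomorphic. The proof of Theorem~\ref{mainthm} is complete.\qed

\section{Proofs of Theorem~\ref{posthm} and Corollary~\ref{density}}\label{section5}
We start with a simple observation on multiplicities. Arguments of this kind underlie the earlier positive results \cite{MS23,So06,YZ23}. We shall apply it to eigenvalues reduced modulo powers of $p$.

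\begin{lemma}\label{lemsep}
Let $K$ be a cyclic group of separated order $m$, and let $\alpha,\beta$ be functions on $\widehat{K}$ whose values depend only on the order of the character. Suppose that $\alpha$ and $\beta$ agree at the trivial character and take each value equally often. Then $\alpha=\beta$.
\end{lemma}
\begin{proof}
Fix a value $c$. The number of nontrivial characters at which $\alpha$ equals $c$ is $\sum_{d\in D}\varphi(d)$, where $D$ is the set of their orders. Define $D'$ in the same way for $\beta$. The two sums are equal, and $m$ is separated, so $D=D'$.
\end{proof}

\subsection{Proof of Theorem~\ref{posthm}}
Write $G=P\times K$ with $|P|=p^{a}$ and $|K|=m$. Let $S,T\subseteq G\setminus\{1\}$ be rational, with $\Spec(S)=\Spec(T)$. Comparing the largest eigenvalues gives $|S|=|T|$. By Lemma~\ref{lemsylow}, write
\[S=\sum_{i=0}^{a}H_{p^{i}}S_i,\qquad T=\sum_{i=0}^{a}H_{p^{i}}T_i.\]
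We prove that $S_k=T_k$ by induction on $k$. Let $0\le k\le a$, and assume that $S_i=T_i$ for all $i<k$.

If $\chi\in\widehat{P}$ is nontrivial on $H_{p^{k}}$, then $\chi\psi(S)=\chi\psi(T)$ for every $\psi\in\widehat{K}$, by Lemma~\ref{lemsylow}. Remove these eigenvalues from both spectra. The remaining multisets are still equal, and they come from the $p^{a-k}$ characters $\chi$ that are trivial on $H_{p^{k}}$. For each such $\chi$, the residues of $\chi\psi(S)$ and $\chi\psi(T)$ modulo $p^{k+1}$ are, respectively,
\[\alpha(\psi)=\sum_{i=0}^{k}p^{i}\psi(S_i)\bmod p^{k+1},\qquad\beta(\psi)=\sum_{i=0}^{k}p^{i}\psi(T_i)\bmod p^{k+1}.\]
These do not depend on $\chi$. Hence $\alpha$ and $\beta$ take each value equally often. At the trivial character, both equal $|S|\bmod p^{k+1}$. By Lemmas~\ref{lemchar} and~\ref{lemsep}, $\alpha=\beta$.

The terms with $i<k$ cancel, so $p\mid\psi(S_k-T_k)$ for all $\psi\in\widehat{K}$. Since $p\nmid m$, formula~(\ref{inversion}) shows that every coefficient of $S_k-T_k$ is divisible by $p$. These coefficients lie in $[-2,2]$ and $p\ge3$, so $S_k=T_k$. This completes the induction, and $S=T$.

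Finally, every prime power $q^{b}$ is separated, because
\[\varphi(q^{j})>q^{j-1}-1=\sum_{1\le i<j}\varphi(q^{i})\qquad\text{for all }j\ge1.\]
An integer with at most two distinct prime divisors can be written as $p^{a}q^{b}$ with $p\ne q$, $p$ odd and $a,b\ge0$. This proves the last assertion.\qed

\subsection{Proof of Corollary~\ref{density}}
By Theorem~\ref{mainthm}, the conjecture fails for every multiple of $n_0$. By Theorem~\ref{posthm} with $a=0$, it holds for every separated $n$. So it suffices to show that the separated integers have positive lower density.

Say that $n$ \emph{has a relation} if $\sum_{d\mid n}\varepsilon_d\varphi(d)=0$ for some $\varepsilon_d\in\{0,\pm1\}$, not all zero. An integer without a relation is separated.

Put $t_j=\exp(e^{j})$. Let $J$ be a large integer, let $y=t_J$, and let $x$ be large in terms of $J$. All implied constants below are absolute. Let $\mathcal{R}$ be the set of $n\le x$ with no prime divisor at most $y$. By Mertens' theorem, $|\mathcal{R}|\gg xe^{-J}$. We remove three subsets from $\mathcal{R}$.

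\textbf{Step 1.} Remove the integers that are not squarefree. There are $O(x/y)$ of them.

\textbf{Step 2.} Let $\omega_j(n)$ be the number of primes $p\le t_{j+1}$ dividing $n$. Remove those $n$ with $\omega_j(n)>1.3j$ for some $j\ge J$. By Lemma~\ref{lemht} and Mertens' theorem,
\[\sum_{n\in\mathcal{R}}1.3^{\omega_j(n)}\ll\frac{x}{\log x}\prod_{y<p\le x}\frac{p}{p-1}\prod_{y<p\le t_{j+1}}\Big(1+\frac{0.3}{p}\Big)\ll xe^{-J}e^{0.3j}.\]
Since $1.3\log1.3>0.34$, the number of integers removed is
\[\ll xe^{-J}\sum_{j\ge J}e^{-0.04j}\ll xe^{-1.04J}.\]

\textbf{Step 3.} Remove the remaining integers that have a relation. Let $n$ be one of them. For a prime $p\mid n$, let $m_p$ be the product of the primes less than $p$ that divide $n$. Choose the least $p$ such that $pm_p$ has a relation, and put $m=m_p$. Then $m$ has no relation.

A relation for $pm$ has the form $u+(p-1)v=0$, where $u$ and $v$ are combinations of the numbers $\varphi(d)$, $d\mid m$, with coefficients in $\{0,\pm1\}$. If $v=0$, then $u=0$, and both combinations would be trivial. Hence $v\ne0$ and $p=1-u/v$. So each $m$ allows at most $9^{\tau(m)}$ primes $p$.

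Choose $j\ge J$ with $t_j<p\le t_{j+1}$. By Step 2,
\[\tau(m)\le2^{1.3j}\le(\log p)^{0.91}.\]
Choose $Q$ of the form $2^{i}y$, $i\ge0$, with $Q<p\le2Q$. Then $9^{\tau(m)}\le\sqrt{Q}$, provided that $J$ is large. Also, $m$ is squarefree and its prime divisors are at most $2Q$. Counting the multiples of $pm$, we find that this step removes at most
\[\sum_{Q}\sqrt{Q}\cdot\frac{x}{Q}\prod_{\substack{\ell\le2Q\\ \ell\text{ prime}}}\Big(1+\frac1\ell\Big)\ll x\sum_{Q}\frac{\log Q}{\sqrt{Q}}\ll\frac{x\log y}{\sqrt{y}}\]
integers.

For a sufficiently large fixed $J$, the three steps together remove fewer than half of the elements of $\mathcal{R}$. All the remaining elements are separated, which proves the corollary.\qed

\end{document}
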